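# A one-gadget proof that almost stable marriage with forced or forbidden edges is inapproximable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cseh and Manlove proved that, in a stable marriage instance with $n$ agents and forced or forbidden edges, the minimum number of blocking pairs cannot be approximated within $n^{1-\varepsilon}$ unless P = NP, even with complete preference lists. We give a short, direct proof from Independent Set. It uses one type of gadget, analysed by one application of the pigeonhole principle. The proof also gives a stronger statement: a single forced edge suffices, and all men may have the same preference list.

## 1. Introduction

A stable marriage instance consists of men and women, $n$ agents in total, each with a strict preference list of acceptable agents on the other side. An *edge* is a mutually acceptable pair. The lists are *complete* if every man–woman pair is an edge. An edge outside a matching *blocks* it if each of its two agents is unmatched or prefers the other to their partner.

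We consider two minimisation problems. In neither is the matching required to be perfect.

- **Forced.** Given a set $Q$ of edges, find a matching containing $Q$ with the fewest blocking pairs.
- **Forbidden.** Given a set $P$ of edges, find a matching disjoint from $P$ with the fewest blocking pairs. Edges of $P$ may still block.

**Theorem 1.** *Unless P = NP, for every $\varepsilon>0$, neither Forced nor Forbidden has a polynomial-time $n^{1-\varepsilon}$-approximation algorithm, even when all lists are complete. This remains true when the two sides have equal size and*

1. *all men have the same list, and*
2. *exactly one edge is forced (in Forced), or all forbidden edges are incident with one man (in Forbidden).*

### Previous results

The first sentence of Theorem 1 is the main inapproximability theorem of Cseh and Manlove [4, Theorem 3.5]. Their proof has three layers.

- It starts from the NP-completeness of Exact Maximal Matching in bipartite graphs with degree 2 on one side and degree 3 on the other.
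- It imports the gap construction of Biró, Manlove and Mittal [1] for *perfect* matchings with few blocking pairs.
- It adds new agents and many restricted edges to penalise matchings that are not perfect in the imported instance.

Other gap constructions are known for related problems. Hamada, Iwama and Miyazaki proved $n^{1-\varepsilon}$ bounds for maximum matchings with lists of length at most three [7], and for matchings with lower quotas [8]. Chen, Roy and Simola [3] obtained a parameterised gap for perfect matchings, using vertex and edge gadgets joined by many four-cycles. All these constructions use a requirement that certain agents be matched. To apply them to Forced or Forbidden, one must also simulate that requirement.

For a single forced edge, Cseh and Manlove proved NP-hardness by a separate reduction with three kinds of gadget [4, Theorem 3.8]. W[1]-hardness of this case follows from Mnich and Schlotter [11] and from Boehmer, Bredereck, Heeger and Niedermeier [2]. The latter also prove an $n^{1-\varepsilon}$ bound for a different cost, the number of preference swaps needed to make a given pair stable.

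### What is new

We replace the three layers by a single reduction, which handles both problems at once. It uses no intermediate matching problem and never needs to show that a matching is perfect. The only external fact used is the NP-completeness of Independent Set [10]: given a graph and an integer $k$, decide whether there are $k$ pairwise non-adjacent vertices.

To our knowledge, the bound under restrictions 1 and 2 is also new. It makes the separate single-edge reduction of [4] unnecessary. The inapproximability theorem of [1], on which the original proof rests, becomes a corollary.

Two ideas are borrowed. Using a long gadget to turn one violated constraint into many blocking pairs goes back to [1, 7, 8], and [8] combines this with vertex-selecting agents and a common list on one side. The link between a common list and sequential choice is standard; see, for example, [9].

We do not treat the results of [4] on short lists, its algorithms, or its second objective of minimising the number of violated restrictions.

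## 2. Proof of Theorem 1

### Blocking pairs as skips

Suppose that lists are complete and all men have the same list. View any matching as being formed by the women choosing in the order of that list. On her turn, each woman takes a man who is still *free*, or takes nobody. She *skips* each free man whom she prefers to her choice, where every man is preferred to nobody.

A man other than $w$'s partner is free at $w$'s turn exactly when he ends up unmatched or with a woman he ranks below $w$. Hence **the blocking pairs are exactly the skips.**

### The construction

Let $(V,E)$ be a graph with $V=\{1,\dots,p\}$, and let $1\le k\le p$. Put $s=p+|E|+1$, and let $L\ge s$ be an integer to be chosen later.

For each $v\in\{0,1,\dots,p\}$, *gadget $v$* consists of

- a man $z^v$,
- men $X^v=\{x^v_1,\dots,x^v_{2L}\}$, and
- women $Y^v=\{y^v_1,\dots,y^v_L\}$.

There is also one woman for each edge of the graph, and we call this set of women $E$ too. Finally, there are a set $B$ of $k$ women, a woman $q$, and a set $D$ of dummy women that makes the two sides equal in size.

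Every man ranks the women in the order
$$
E,\quad Y^1,\dots,Y^p,\quad B,\quad Y^0,\quad q,\quad D .
$$
Each $Y^v$ is in order of increasing index, and $E$, $B$, $D$ are in any fixed order.

Each woman's list begins with the *shortlist* below, and continues with all other men in any order. Dummies have empty shortlists.
$$
\begin{array}{rl}
y^v_i: & x^v_1,\dots,x^v_i,\ \ z^v,\ \ x^v_{i+1},\dots,x^v_{2L}\\[3pt]
uv\in E: & x^u_1,\ x^v_1,\ x^u_2,\ x^v_2,\ \dots,\ x^u_{2L},\ x^v_{2L}\\[3pt]
b\in B: & z^1,\dots,z^p,\ \ x^0_1,\dots,x^0_{2L}\\[3pt]
q: & z^0
\end{array}
$$

For Forced, force the edge $z^0q$. For Forbidden, forbid all other edges at $z^0$. In both problems, every matching containing $z^0q$ is feasible, and in a feasible matching nobody except $q$ takes $z^0$.

### The gadget lemma

The idea is as follows. If gadget $v$ is left alone, each $y^v_i$ takes $x^v_i$, and $z^v$ stays free at no cost. If an outsider takes $x^v_1$ first, the women are pushed down by one place. Each of them must then skip $z^v$ if he is to stay free. The lemma says that no other response is cheaper.

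Fix a matching. A woman of $E\cup B$ *visits* gadget $v$ if $X^v$ is on her shortlist and she takes no shortlisted man outside $X^v$. This includes taking nobody, or taking a man who is not on her shortlist. The lists immediately give:

- **(a)** Each woman $uv\in E$ visits gadget $u$ or gadget $v$.
- **(b)** Each woman of $B$ takes one of $z^1,\dots,z^p$ or visits gadget $0$.

**Lemma 2.** *If gadget $v$ is visited and $z^v$ is still free after the turns of $Y^v$, then there are at least $L$ skips.*

*Proof.* Drop the superscript $v$, and let $y_0$ be a visitor. The women $y_0,y_1,\dots,y_L$ choose in this order. Each ranks $X$ by index, and none takes a shortlisted man outside $X$. So, for every $i$, any of them who takes none of $x_1,\dots,x_i$ prefers all of $x_1,\dots,x_i$ to her choice.

We name one skip for each $i\in\{1,\dots,L\}$.

- If $y_i$ takes none of $x_1,\dots,x_i$, then she skips $z$.
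- Otherwise $y_i$ takes some $x_j$ with $j\le i$. This leaves only $i-1$ of the men $x_1,\dots,x_i$ for the $i$ women $y_0,\dots,y_{i-1}$. One of these women therefore takes none of them. As $x_j$ is still free at her turn, she skips $x_j$.

The skips of the first kind involve $z$ and distinct women. Those of the second kind involve distinct men of $X$, namely the partners of the respective $y_i$. Hence all $L$ skips are distinct. ∎

### The two directions

**Claim 3.** *If a feasible matching has fewer than $L$ skips, then the graph has an independent set of size $k$.*

*Proof.* By feasibility, $z^0$ is still free after the turns of $Y^0$. By Lemma 2, gadget $0$ is not visited. By (b), the women of $B$ take the men $z^v$, $v\in I$, for some $I\subseteq V$ of size $k$.

For $v\in I$, the man $z^v$ is still free after the turns of $Y^v$, because $B$ chooses later. By Lemma 2, no gadget $v\in I$ is visited. By (a), no edge of the graph has both ends in $I$. ∎

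**Claim 4.** *If the graph has an independent set $I$ of size $k$, then some perfect matching containing $z^0q$ has fewer than $2s^2$ skips.*

*Proof.* Let the women choose as follows.

- Each woman of $E$ picks an endpoint $v\notin I$ of her edge and takes her favourite free man in $X^v$.
- The women of $B$ take the men $z^v$, $v\in I$, in any order.
- Every other woman takes her favourite free man.

We check that this is possible and that $q$ gets $z^0$. Since $|X^v|=2L\ge |E|+L$, each woman of $E$ finds a free man in her chosen set, and each $y^v_i$ in turn finds one on her shortlist and so stays in her own gadget. For $v\in I\cup\{0\}$, gadget $v$ is therefore untouched when $Y^v$ starts choosing. In such a gadget each $y^v_i$ takes $x^v_i$, which leaves $z^v$ free for $B$ or $q$. Every woman takes a man, so the matching is perfect.

Only women of $E\cup B$ skip anyone, and there are fewer than $s$ of them. A woman of $E$ takes some $x^v_j$ with $j\le|E|$, and a woman of $B$ takes one of her first $p$ choices. So each of them skips fewer than $2s$ men. ∎

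### Choosing $L$

We may assume $0<\varepsilon<1$. Set $L=(12s^3)^{\lceil 1/\varepsilon\rceil}$. The instance has
$$
n=2(p+1)(2L+1)\le 6sL
$$
agents, and for fixed $\varepsilon$ it can be built in polynomial time.

If there is an independent set of size $k$, then by Claim 4 an $n^{1-\varepsilon}$-approximation algorithm returns a feasible matching with fewer than
$$
2s^2\,n^{1-\varepsilon}\ \le\ 12s^3L^{1-\varepsilon}\ \le\ L
$$
blocking pairs. If there is none, then by Claim 3 every feasible matching has at least $L$ blocking pairs. Such an algorithm, for either problem, would therefore decide Independent Set in polynomial time. This proves Theorem 1. ∎

## 3. Consequences

**NP-completeness.** Take $L=2s^2$ and ask for a feasible matching with at most $L-1$ blocking pairs. Claims 3 and 4 show that the decision versions of Forced and Forbidden are NP-hard under all the restrictions of Theorem 1. Both are clearly in NP. This recovers Theorems 3.1 and 3.8 of [4].

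**Roommates.** A marriage instance is a roommates instance whose graph is bipartite. As in [4], the hardness results therefore hold for Stable Roommates too.

**The theorem of Biró, Manlove and Mittal [1].** In our instance, drop the restrictions and delete all edges at $q$ except $z^0q$. The maximum matchings of the new instance are exactly the perfect matchings of the old one that contain $z^0q$. Their blocking pairs are unchanged, because $q$ has her first choice. So Claims 3 and 4 still apply. Unless P = NP, the minimum number of blocking pairs of a maximum matching cannot be approximated within $n^{1-\varepsilon}$, even if all unacceptable pairs involve the same woman.

**The exponent is optimal under restriction 2.** One can find a feasible stable matching in polynomial time if there is one [5]. If there is none, the optimum is at least 1, and we proceed as follows.

- For Forbidden, delete the forbidden edges and compute a stable matching [6]. Only forbidden edges can block it in the original instance.
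- For Forced, delete both ends of the forced edge, compute a stable matching, and add the edge back. Only edges meeting the forced edge can block the result.

Under restriction 2, there are fewer than $n$ blocking pairs in either case. So these instances admit a polynomial-time $n$-approximation.
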